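# Second-order effective theory for strongly attractive one-dimensional SU(κ) fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider one-dimensional fermions with κ components and a strong attractive contact interaction $g$ in a smooth trap. We prove that, for any populations, the low-energy spectrum is that of a weakly interacting mass-imbalanced Fermi mixture of atoms, dimers, trimers and larger clusters, as conjectured by Backert *et al.* The effective Hamiltonian is Hermitian and contains no contact term. Its interaction is given explicitly by the first two derivatives of the trap. It reproduces every fixed level through order $1/g^2$, with an error of order $|g|^{-3}$ up to logarithms. This is one order beyond the existing theory even for two components. As an illustration, we find energies in a harmonic trap in closed form.

*Introduction.—* Strong contact interactions in one dimension often leave a simple problem behind. For repulsion, it consists of free fermions [1] and, at order $1/g$, a spin chain [2]. For attraction, Backert *et al.* [3] argued that trapped two-component fermions become a weakly interacting mixture of atoms and dimers. They matched boundary conditions to few-body scattering data and obtained many-body energies to order $1/g$. One of these conditions is non-Hermitian, and higher orders were left open. They also conjectured that a similar mapping exists for SU(κ) fermions, which are available in experiments [4].

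The homogeneous SU(κ) gas is solved by the Bethe ansatz [5,6], and its ground-state energy at strong attraction is known through order $1/g^2$ [7]. Traps have been included within the local-density approximation [8]. Neither approach gives the levels of a finite trapped system.

Here we prove the conjecture from the microscopic Hamiltonian and carry the mapping to second order. We absorb the interaction exactly into a change of representation and expand only the transformed trap.

*Framework.—* We set $\hbar=m=1$ and $c=-g>0$, and study

$$
H=H_0+V,\qquad H_0=-\frac12\sum_{j=1}^N\partial_j^2-c\sum_{j<k}\delta(x_j-x_k),\qquad V=\sum_{j=1}^N v(x_j). \tag{1}
$$

The components, or colors, have populations $N_1\ge\dots\ge N_\kappa$. The trap $v\ge0$ is smooth, tends to infinity at most polynomially, and obeys $|v^{(k)}|\le C_k(1+v)$ for all $k$. Every confining polynomial qualifies after a constant shift.

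A cluster of $n$ different colors has binding energy $c^2n(n^2-1)/24$ [9]. The total binding is largest for $M_n=N_n-N_{n+1}$ clusters of size $n$, each containing the colors $1,\dots,n$ (here $N_{\kappa+1}=0$). We denote the sizes of these $L=N_1$ clusters by $n_1\le\dots\le n_L$ and put $B=\sum_a n_a(n_a^2-1)/24$.

The effective wave function $\phi(y_1,\dots,y_L)$ is antisymmetric in clusters of equal size. The effective Hamiltonian is

$$
h=h_0+\frac{W_1}{c}+\frac{W_2}{c^2},\qquad h_0=T+V_0=\sum_a\frac{p_a^2}{2n_a}+\sum_a n_av(y_a), \tag{2}
$$

where

$$
\begin{aligned}
W_1&=\sum_{a<b}\alpha_{n_an_b}\,\mathrm{sgn}(y_a-y_b)\,[v'(y_a)-v'(y_b)],\\
W_2&=\sum_a v''(y_a)\Big[\beta_{n_a}+\frac1{2n_a}\Big(\sum_{b\ne a}\alpha_{n_an_b}\,\mathrm{sgn}(y_a-y_b)\Big)^2\Big].
\end{aligned} \tag{3}
$$

The coefficients are

$$
\alpha_{nm}=\sum_{j\in J_{nm}}\frac2j,\qquad \beta_n=\frac1n\sum_{k=1}^{n-1}\frac1{k^2}, \tag{4}
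$$

where $J_{nm}$ consists of the nonzero numbers among $|n-m|,|n-m|+2,\dots,n+m-2$. For SU(3), this gives $\alpha_{11}=0$, $\alpha_{12}=2$, $\alpha_{22}=\alpha_{13}=1$, $\alpha_{23}=8/3$ and $\alpha_{33}=3/2$.

We write $\tilde O(c^{-r})$ for a quantity bounded by a constant times $c^{-r}$ times a power of $\ln c$.

**Theorem.** *Fix κ, the populations, the trap and an index $j$. Then, as $c\to\infty$, the $j$th eigenvalues, counted with multiplicity, satisfy*

$$
E_j(H)=-Bc^2+E_j(h)+\tilde O(c^{-3}). \tag{5}
$$

We outline the argument next. The full proof is in the Supplemental Material.

*Clusters on a line.—* A single cluster has the antisymmetric color state $\omega_n$ and the internal wave function [9]

$$
\chi_n=(n-1)!\,c^{(n-1)/2}\exp\Big(-\frac c2\sum_{j<k}|x_j-x_k|\Big).
$$

When two of our clusters, with relative velocity $u$, exchange their order, the Bethe amplitude is multiplied by $\epsilon_{nm}e^{-i\theta_{nm}(u)}$. Here $\epsilon_{nm}$ is a sign, $\epsilon_{nn}=-1$, and [6]

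$$
\theta_{nm}(u)=\sum_{j\in J_{nm}}2\arctan\frac{2u}{jc}=\frac{2\alpha_{nm}u}{c}+O(u^3/c^3). \tag{6}
$$

Let $\Psi_u$ be the Bethe state with cluster momenta $p_a=n_au_a$. We normalize it so that each ordering of the clusters contributes

$$
\pm\Big(\bigotimes_a\omega_{n_a}\chi_{n_a}\Big)\exp\Big[i\sum_ap_aY_a-\frac i2\sum_{a<b}\sigma_{ab}\,\theta_{n_an_b}(u_a-u_b)\Big]. \tag{7}
$$

The $Y_a$ are the cluster centers, and $\sigma_{ab}=\pm1$ if $a$ is to the right or left of $b$. With $\mathcal M=\prod_nM_n!$, we define

$$
U\phi=\frac1{\sqrt{\mathcal M}}\int\frac{d^Lp}{(2\pi)^{L/2}}\,\hat\phi(p)\,\Psi_u . \tag{8}
$$

For every $c>0$, this map satisfies

$$
U^\dagger U=1,\qquad (H_0+Bc^2)U=UT,\qquad H_0+Bc^2\ge \frac{c^2}4\ \text{ on }(\mathrm{Ran}\,U)^\perp. \tag{9}
$$

The untrapped low-energy system is therefore exactly a free Fermi mixture.

*Many-body problem in a trap.—* Equation (9) gives

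$$
(H+Bc^2)U=Uh_0+R,\qquad R=VU-UV_0, \tag{10}
$$

so the whole effective interaction is contained in $R$.

For separated clusters, the linear part of the phase in Eq. (7) is a displacement:

$$
Y_a=y_a+s_a,\qquad s_a=\frac1{cn_a}\sum_{b\neq a}\alpha_{n_an_b}\sigma_{ab}. \tag{11}
$$

This is the change of coordinates familiar from hard rods [1,10], although unequal clusters pass through each other. Expanding $\sum_an_av(y_a+s_a)$ produces $W_1$ and the second part of $W_2$. The finite size of a cluster produces $\beta_n$.

Collisions occur with probability of order $1/c$ and rearrange particles over distances of order $1/c$. They could therefore add a contact term at second order. However, the colliding clusters all feel the same force to leading order, and a uniform force couples only to their center of mass. Their contribution is thus postponed to third order. Precisely, for Schwartz functions $\phi$ and $\phi'$,

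$$
\begin{aligned}
\|R\phi-c^{-1}UW_1\phi\|&=\tilde O(c^{-2}),\\
\langle U\phi',R\phi\rangle&=\langle\phi',(W_1/c+W_2/c^2)\phi\rangle+\tilde O(c^{-3}).
\end{aligned} \tag{12}
$$

Equations (9) and (12) lead to the theorem. The proof also gives wave functions. If $E_j(h_0)$ is nondegenerate, $U$ maps the eigenfunction of $h$ to that of $H$ with a norm error $\tilde O(c^{-2})$.

The non-Hermiticity in Ref. [3] comes from neglecting the wave function inside the collision region. The isometry $U$ retains this part.

*Clusters in a harmonic trap.—* For $v=x^2/2$, the leading interaction is linear in the distance:

$$
W_1=\sum_{a<b}\alpha_{n_an_b}|y_a-y_b|.
$$

The ground-state energy is

$$
E=-Bc^2+\frac12\sum_nM_n^2+\frac{e_1}{c}+\frac{e_2}{c^2}+\tilde O(c^{-3}), \tag{13}
$$

where $e_1$ and $e_2$ follow from ordinary perturbation theory.

Both coefficients are elementary when all clusters have different sizes. For each pair $I$ of clusters, with sizes $n$ and $m$, put $b_I=\alpha_{nm}\sqrt{1/n+1/m}$. Then

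$$
e_1=\frac1{\sqrt\pi}\sum_Ib_I,\qquad
e_2=\sum_a\beta_{n_a}+\frac1\pi\sum_{I,I'}b_Ib_{I'}\Big[2(1-q_{II'})+\ln\frac{1+q_{II'}}2\Big]. \tag{14}
$$

Here $q_{II}=0$, and $q_{II'}=1$ for disjoint pairs. For pairs $\{n,m\}$ and $\{n,m'\}$ that share one cluster,

$$
q_{II'}=\sqrt{\frac{n(n+m+m')}{(n+m)(n+m')}}.
$$

For an atom and a dimer, $e_1=\sqrt{6/\pi}$ and $e_2=\frac12+\frac6\pi(2-\ln2)$. Expanding the odd-channel equation (11) of Ref. [3] and adding the trap shift $1/(2c^2)$ of the dimer gives the same values.

For six SU(3) fermions with populations $(3,2,1)$, which form a trimer, a dimer and an atom, Eq. (14) gives

$$
E\simeq-\frac54c^2+\frac32+\frac{3.407}{c}+\frac{7.935}{c^2}.
$$

Finally, consider a single impurity, that is, one dimer and $M$ unpaired atoms. Its first-order energy is given for all $M$ by

$$
\sum_{M\ge1}e_1(M)\,t^{M-1}=\sqrt{\frac6\pi}\;\frac{(1+t/3)^{1/2}}{(1-t)^{5/2}}. \tag{15}
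$$

In units of $\sqrt{3/(2\pi)}$, the first coefficients are $2$, $16/3$, $86/9$ and $392/27$. These are the numbers obtained individually in Sec. S.8 of Ref. [3].

*Summary.—* Strongly attractive trapped SU(κ) fermions are equivalent, through order $1/g^2$, to a mass-imbalanced Fermi mixture with the potentials (3). The result covers all populations and includes excited and degenerate levels. It assumes a smooth, color-independent trap. The error bound holds at fixed particle number and level index, and we have not shown that it is uniform in either.

---

# Supplemental Material

Section S.1 constructs the Bethe states and bounds them. Section S.2 proves Eq. (9), and Sec. S.3 proves Eq. (12). Section S.4 completes the proof of the theorem. Section S.5 treats the harmonic trap.

## S.1. Bethe ansatz solution

A fermionic wave function takes values in the color space $\mathcal S$ with the given populations. It is determined by its restriction to the sector $\mathcal C=\{x_1<\dots<x_N\}$, on which we take its norm. Let $P_j$ exchange the colors at positions $j$ and $j+1$. The contact conditions at $x_j=x_{j+1}$ are

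$$
(1+P_j)\Psi=0,\qquad(1-P_j)(\partial_{j+1}-\partial_j+c)\Psi=0. \tag{S1}
$$

Spinless bosons correspond to $P_j=-1$.

*Exchange operators.* Let $K_{jk}$ exchange $x_j$ and $x_k$, and write $K_j=K_{j,j+1}$. Following Refs. [11,12], define

$$
D_j=\partial_j+\frac c2\sum_{k\ne j}\mathrm{sgn}(x_j-x_k)K_{jk},\qquad d_j=D_j+\frac c2\sum_{k\ne j}\mathrm{sgn}(k-j)K_{jk}
$$

away from the coincidence planes. In $\mathcal C$ we have $d_j=\partial_j$. Moreover,

$$
K_jd_{j+1}-d_jK_j=-c,\qquad [K_j,d_k]=0\quad(k\ne j,j+1),\qquad[d_j,d_k]=0. \tag{S2}
$$

The first two relations follow by substitution. They imply that permutations map the commutators $[d_j,d_k]$ into each other. These commutators vanish in $\mathcal C$, and hence in every sector.

Relations (S2) define the degenerate affine Hecke algebra $\mathbb A$. We use two of its standard properties [13,14]. Symmetric polynomials in $d$ are central. If $S$ is the symmetrizer, then every $A\in\mathbb A$ has a symmetric polynomial $z_A$ with $SAS=z_A(d)S$.

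*A formula without poles.* Take any partition $\nu=(n_1\le\dots\le n_L)$ of $N$. A *word* $w=(w_1,\dots,w_N)$ assigns particles to clusters, with the letter $a$ used $n_a$ times. Let $w^0$ be the nondecreasing word.

For each $w$, let $f_w$ be $\prod_ae^{ip_aY_a}\chi_{n_a}$, restricted to the region where cluster $a$ lies entirely to the left of cluster $b$ whenever $a<b$. The span of the $f_w$ is invariant under $\mathbb A$. On coefficient vectors $\eta(w)$, the action is

$$
(D_j\eta)(w)=iu_{w_j}\eta(w)+\frac c2\sum_k\mathrm{sgn}(w_j-w_k)\,\eta(K_{jk}w), \tag{S3}
$$

with $\mathrm{sgn}\,0=0$. This matrix is anti-Hermitian for real $u$.

The off-diagonal terms of $(d_j\eta)(w)$ involve only words with fewer inversions than $w$. Thus $d_j$ is triangular. Its diagonal entries are

$$
\xi_j^w=iu_a+\frac c2(n_a+1-2l)
$$

if position $j$ holds the $l$th occurrence of $a$. Now put

$$
\Phi_u[\eta](x)=\sum_w(e^{x\cdot d}\eta)(w),\qquad x\in\mathcal C. \tag{S4}
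$$

This function is entire in $u$. It solves the free Schrödinger equation with energy $E_\nu(u)=\sum_an_au_a^2/2-B_\nu c^2$, where $B_\nu=\sum_an_a(n_a^2-1)/24$.

Call an $\mathcal S$-valued $\eta$ *fermionic* if $K_j\eta=-P_j\eta$. For such $\eta$, Eq. (S4) satisfies Eq. (S1). Indeed, the sum over $w$ is invariant under $K_j$, and $K_j$ commutes with $x\cdot d$ at $x_j=x_{j+1}$. This gives the first condition. The second follows from the anticommutator $\{K_j,d_{j+1}-d_j\}=-2c$.

*The optimal partition.* A fermionic $\eta$ is determined by $\eta(w^0)$, which must be antisymmetric within each cluster. No cluster can therefore repeat a color.

Suppose a cluster of size $n$ has a color that is missing from another cluster of size $m\ge n$. Moving that particle raises $B_\nu$ by

$$
\frac{m(m+1)-n(n-1)}8\ge\frac14.
$$

Repeating the move leads to the nested color sets of the main text. Hence every other partition that admits a nonzero fermionic vector has $B_\nu\le B-1/4$. For the optimal partition, the fermionic vector is unique up to a factor. We take $\eta_F(w^0)=\bigotimes_a\omega_{n_a}$.

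*Amplitudes.* For distinct real $u_a$, the vectors $\xi^w$ are distinct, so $\Phi_u=\sum_wA_we^{\xi^w\cdot x}$. If $w_j=w_{j+1}$, Eq. (S1) gives $P_jA_w=-A_w$. Otherwise it gives Yang's relation [5],

$$
A_{K_jw}=-\frac{\delta P_j+c}{\delta+c}\,A_w,\qquad\delta=\xi^w_j-\xi^w_{j+1}. \tag{S5}
$$

Evaluation at $w^0$ is a left eigenvector of all the $d_j$. Hence $A_{w^0}=\Gamma_\nu(u)\,\eta(w^0)$, with a scalar $\Gamma_\nu$ independent of $\eta$.

To find it, take $\eta\equiv1$. Then Eq. (S4) is $N!/\prod_an_a!$ times the bosonic Bethe function $\varphi_u$ normalized by $\varphi_u(0)=1$. The coefficient of $e^{\xi\cdot x}$ in $\varphi_u$ is $\frac1{N!}\prod_{j<k}(\xi_j-\xi_k+c)/(\xi_j-\xi_k)$ [12,14]. The product telescopes to give

$$
\Gamma_\nu=\prod_{a<b}\prod_{l=1}^{n_a}\frac{i(u_a-u_b)/c+(n_b-n_a)/2+l}{i(u_a-u_b)/c-(n_b-n_a)/2-l+1}.
$$

*Transmission.* We rederive the known phase (6) to fix signs. Use Eq. (S5) to move one particle of color at most $m$ to the right through $\omega_m$. The successive arguments obey $\delta_{l+1}=\delta_l+c$. The result is antisymmetric in the first $m$ colors, so it is again $\omega_m$ times the particle's color state. By SU($m$) invariance, the scalar factor is independent of that color.

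Take color 1 and read off the output component $(2,\dots,m,1;1)$. Only the exchange term contributes in the first $m-1$ steps, and the last step gives $-1$. The factor is therefore $(-1)^m\delta_1/\delta_m$.

For a cluster of size $n\le m$ with relative velocity $u$, the product of these factors is

$$
(-1)^{nm}\prod_{j=m-n,\,m-n+2,\dots,\,m+n-2}\frac{iu-cj/2}{iu+cj/2}=\epsilon_{nm}e^{-i\theta_{nm}(u)},
$$

with $\epsilon_{nm}=(-1)^{nm+|J_{nm}|}$. Consequently, the state

$$
\Psi_u=\Big(\prod_a(n_a-1)!\,c^{(n_a-1)/2}\Big)\,e^{\frac i2\sum_{a<b}\theta_{n_an_b}(u_a-u_b)}\;\frac{\Phi_u[\eta_F]}{\Gamma_\nu} \tag{S6}
$$

has the normalization (7). It is analytic in the strip $|\mathrm{Im}\,u_a|<c/8$. It is also antisymmetric in the velocities of equal clusters, because $\epsilon_{nn}=-1$ and one amplitude determines all the others.

*A uniform bound.* Let $F$ be the sum of the terms of $\Psi_u$ over a set $\mathcal W$ of words, and suppose that $F$ is analytic in the strip. Then, for real $u$ and any multi-index $k$,

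$$
|\partial_u^kF|\le C_k\,c^{(N-L)/2-|k|}(1+c|x|)^{N^2+|k|}\max_{w\in\mathcal W}\exp\Big(-\frac c2\sum_{i<j,\;w_i=w_j}|x_i-x_j|\Big). \tag{S7}
$$

To prove this, note that each matrix in Eq. (S5) has norm at most $C(1+c/|u_a-u_b|)$ in the strip. An amplitude contains fewer than $N^2$ such matrices.

Let $r=c/[C(1+c|x|)]$ with $C$ large, and take $|\mathrm{Im}\,u_a|\le r$. Consider $F(u+\zeta(1,2,\dots,L))$ as a function of $\zeta$. Two velocities coincide at fewer than $L^2$ values of $\zeta$. Some circle about the origin, with radius between $r$ and $2r$, avoids these values by a fixed multiple of $r$. Estimating each term on that circle and applying the maximum principle proves the case $k=0$. Cauchy's inequalities give the derivatives.

## S.2. Isometry and completeness

*Isometry.* Take $\hat\phi$ smooth, with compact support away from the planes $u_a=u_b$. Each term of $U\phi$ is a product of internal wave functions and a Schwartz function of the centers. Since Eq. (S1) holds, $(H_0+Bc^2)U\phi=UT\phi$. The norm of $Ue^{-itT}\phi$ is therefore independent of $t$.

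As $t\to\infty$, the centers in each term separate linearly in $t$. A word that interlaces two clusters then requires a cluster of diameter proportional to $t$, so its norm tends to zero.

The remaining words are the orderings (7), whose phase factors have modulus one. Each collects the weight of $\hat\phi$ with velocities in that order. Orderings with different sequences of sizes become orthogonal. The $\mathcal M$ orderings with the same sequence give equal terms. The norm thus tends to $\|\phi\|$.

The first two statements of Eq. (9) follow by density. By Eq. (S7), the integral (8) represents $U\phi$ whenever $\hat\phi\in L^1\cap L^2$.

*The bosonic input.* We use the completeness theorem for attractive bosons [14,15]. In our normalization, Theorem 2 of Ref. [15] states that the kernel of $e^{-tH_0}$ on symmetric functions is

$$
\sum_\nu\int d\rho_\nu(u)\,e^{-tE_\nu(u)}\varphi_u(x)\overline{\varphi_u(x')},\qquad d\rho_\nu=C_\nu|\Gamma_\nu(u)|^{-2}du, \tag{S8}
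$$

where $C_\nu>0$ is independent of $u$. We transfer this result to fermions using $\mathbb A$. The use of this algebra in the spectral theory of the model goes back to Heckman and Opdam [14].

*Action of the algebra.* Let $\mathcal K$ be the spectral subspace $H_0\le E$ of $L^2(\mathbb R^N)$, with no symmetry imposed. We show that $D_j$ preserves $\mathcal K$.

For $f\in\mathcal K$, remove the cusps in the standard way by writing $f=e^\tau F$, with $\tau=-\frac c2\sum_{j<k}|x_j-x_k|$. The delta functions cancel in the equation for $F$. Elliptic estimates on unit cubes then give $e^\tau\nabla^2F\in L^2$. It follows that

$$
D_jf=e^\tau\Big[\partial_jF-\frac c2\sum_k\mathrm{sgn}(x_j-x_k)(1-K_{jk})F\Big]
$$

lies in the Sobolev space $H^1$, since $(1-K_{jk})F$ vanishes at $x_j=x_k$.

Away from intersections of the coincidence planes, $f$ is smooth up to each plane from both sides. The operator $D_j$ clearly preserves the contact conditions on planes that do not involve $j$. On the plane $r=x_j-x_k=0$, only the part $\partial_r+\frac c2\mathrm{sgn}(r)K_{jk}$ needs checking:

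- The even part of $f$ obeys $f_e'=-cf_e/2$ at $0^+$. It is mapped to an odd function that vanishes at zero.
- The odd part obeys $f_o=f_o''=0$ at $0^+$, because $H_0f\in\mathcal K$. It is mapped to the even extension of $f_o'-cf_o/2$, which obeys the even condition.

Intersections of planes have codimension at least two, so test functions that avoid them are dense in $H^1$. Hence $D_jf$ is in the domain of $H_0$, and $H_0D_jf=D_jH_0f$. Choosing $C$ with $H_0+C>0$ and iterating gives

$$
\|(H_0+C)^nD_jf\|\le C'(E+C)^n\|f\|
$$

for all $n$. Thus $D_jf\in\mathcal K$, and $D_j$ is bounded and anti-Hermitian on $\mathcal K$.

*Reduction to bosons.* The operators $d_j$ are bounded on $\mathcal K$ and act as $\partial_j$ in $\mathcal C$. By Sobolev's inequality, every $f\in\mathcal K$ therefore equals its Taylor series there:

$$
f(x)=(e^{x\cdot d}f)(0)=\langle\Omega,e^{x\cdot d}f\rangle . \tag{S9}
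$$

Here $\Omega\in\mathcal K$ is the symmetric vector that represents evaluation at the origin. If $f\perp\mathbb A\Omega$, Eq. (S9) shows that $f$ and all its permutations vanish in $\mathcal C$. Hence $\mathbb A\Omega$ is dense in $\mathcal K$.

By Eq. (S8) and uniqueness of Laplace transforms, $\Omega=\sum_\nu\int_{E_\nu\le E}d\rho_\nu\,\varphi_u$. Let $\Omega_\nu$ be the normalized constant vector in the representation (S3). Using $SAS=z_A(d)S$ in both representations, we find

$$
\langle\Omega,A\Omega\rangle=\sum_\nu\int_{E_\nu\le E}d\rho_\nu\,z_A(\xi^{w^0})=\sum_\nu\int_{E_\nu\le E}d\rho_\nu\,\langle\Omega_\nu,A\Omega_\nu\rangle .
$$

Adjoints are given by the same formulas in both representations. The map $A\Omega\mapsto A\Omega_\nu$ therefore extends to an isometry $\mathcal F$ that commutes with $\mathbb A$. Equation (S9) becomes

$$
f(x)=\sum_\nu\int_{E_\nu\le E}d\rho_\nu\,\langle\Omega_\nu,e^{x\cdot d}(\mathcal Ff)_\nu(u)\rangle .
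$$

Apply this componentwise to a fermionic $f\in\mathcal K\otimes\mathcal S$, with $E<-Bc^2+c^2/4$. The vectors $(\mathcal Ff)_\nu(u)$ are fermionic. By Sec. S.1, only the optimal partition contributes, and $\mathcal Ff=b(u)\eta_F$ with $b/\Gamma_\nu\in L^2$.

Equation (S6) now gives $f=U\phi$, where $\hat\phi$ is the antisymmetrization of a compactly supported function whose modulus is proportional to $|b/\Gamma_\nu|$. All states below $-Bc^2+c^2/4$ thus lie in the range of $U$. This proves the last statement of Eq. (9).

## S.3. The trap in the cluster representation

*Function classes.* Let $\mathcal B_s$ be the class of functions with

$$
\int(1+|p|)^s|\partial^k\hat f|\,dp<\infty\quad\text{for all }k.
$$

It is invariant under multiplication by polynomials. It is also invariant under multiplication by $V_0$, because the Fourier transform of $V_0/(1+y^2)^n$ is integrable with weight $(1+|p|)^{|s|}$ for large $n$.

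If $\phi$ is a Schwartz function, $W_1\phi$ is a sum of terms $|y_a-y_b|$ times Schwartz functions. The Fourier transform of such a term decays as $p^{-2}$ in one direction and rapidly in the others. Hence $W_1\phi\in\mathcal B_0$, and

$$
\int\min\{1,(1+|p|)/c\}\,|\partial^k\widehat{W_1\phi}|\,dp=\tilde O(c^{-1}). \tag{S10}
$$

*Decomposition into groups.* For $|x|\le c$, cut the ordered particles into *groups* at every gap longer than $\ell=(\ln c)^2/c$.

Consider the words that split no cluster between groups. Each defines an allocation $\lambda$ of clusters to groups. Let $\bar y_a$ be the center of mass of the group that contains cluster $a$, and put $\sigma_{ab}=\mathrm{sgn}(\bar y_a-\bar y_b)$. The words with allocation $\lambda$ sum to $\mathcal A_\lambda e^{ip\cdot\bar y}$, where

$$
\mathcal A_\lambda(x,p)=\Theta_\lambda(x,p)\exp\Big[-\frac i2\sum_{a<b}\sigma_{ab}\,\theta_{n_an_b}(u_a-u_b)\Big]. \tag{S11}
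$$

Up to a sign, $\Theta_\lambda$ is the tensor product of the states (S6) of the separate groups, each evaluated in coordinates relative to its center. Indeed, both sides obey Eq. (S5) within each group, and they agree on the orderings (7).

A common shift of the velocities in one group leaves $\Theta_\lambda$ unchanged, because the relative coordinates sum to zero. Thus

$$
\sum_{a\in\text{group}}\partial_{u_a}\Theta_\lambda=0. \tag{S12}
$$

Equation (S7), applied to each group, gives $\partial_p^k\mathcal A_\lambda=c^{(N-L)/2}\,\tilde O(c^{-|k|})$ uniformly in real $p$.

The sum over all other words is analytic, since it is a difference of analytic functions. By Eq. (S7), it and its $p$-derivatives are bounded by powers of $c$ times $e^{-(\ln c)^2/2}$. Up to an error smaller than any power of $1/c$, we therefore have, for $f\in\mathcal B_0$,

$$
Uf(x)=\mathcal M^{-1/2}\sum_\lambda[\mathcal A_\lambda(x,-i\nabla)f](\bar y). \tag{S13}
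$$

Integration by parts in $p$ shows that each term decays faster than any power of $|\bar y|$, and hence of $|x|$.

For $|x|>c$, repeat the construction with $\ell=(\ln|x|)^2/c$. It gives $|Uf|\le C_k|x|^{-k}$ for every $k$, uniformly in $c$. This region is negligible even after multiplication by $V$.

Below, pointwise estimates are in units of $c^{(N-L)/2}$ and include a rapidly decaying factor in $|x|$. Configurations with $G$ groups occupy a volume $O(\ell^{N-G})$ per unit volume of their centers, and allocations exist only for $G\le L$. This has two consequences:

- A pointwise bound $\tilde O(c^{-r})$ implies the same bound in norm.
- Collisions, meaning $G<L$, carry an extra factor $\tilde O(c^{-1})$ in scalar products.

*Expansion for arbitrary configurations.* Replacing $\mathcal A_\lambda(x,p)$ by $\mathcal A_\lambda(x,0)$ gives

$$
Uf=\mathcal M^{-1/2}\sum_\lambda\mathcal A_\lambda(x,0)f(\bar y)+\tilde O(c^{-1}). \tag{S14}
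$$

This holds for $f\in\mathcal B_1$ and, by Eq. (S10), for $f=W_1\phi$. Expanding about the group centers gives $V(x)=V_0(\bar y)+O(\ell^2)$, up to a polynomial weight. Therefore

$$
\|Rf\|=\tilde O(c^{-1}),\qquad f\in\mathcal B_1. \tag{S15}
$$

For a Schwartz function $\phi$, keep also the term of $\mathcal A_\lambda$ that is linear in $p$. Since $n_a\partial_{p_a}=\partial_{u_a}$,

$$
R\phi=\frac{i}{\sqrt{\mathcal M}}\sum_\lambda\sum_av'(\bar y_a)\,\partial_{u_a}\mathcal A_\lambda(x,0)\,\phi(\bar y)+\tilde O(c^{-2}).
$$

The factor $v'(\bar y_a)$ is constant within a group, so the derivatives of $\Theta_\lambda$ cancel by Eq. (S12). The derivatives of the phase in Eq. (S11) leave

$$
R\phi=\frac1{c\sqrt{\mathcal M}}\sum_\lambda\mathcal A_\lambda(x,0)\,W_1(\bar y)\phi(\bar y)+\tilde O(c^{-2}).
$$

Comparison with Eq. (S14) shows that, pointwise,

$$
R'\phi:=R\phi-c^{-1}UW_1\phi=\tilde O(c^{-2}).
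$$

This proves the first line of Eq. (12). It also shows that collisions contribute only $\tilde O(c^{-3})$ to $\langle U\phi',R'\phi\rangle$.

*Separated clusters.* For $G=L$, we have $\bar y=Y$ and $\Theta_\lambda=\pm\bigotimes_a\omega_{n_a}\chi_{n_a}$. The phase in Eq. (S11) equals $-p\cdot s$ up to cubic terms. For a Schwartz function $f$, this yields

$$
Uf=\pm\sqrt{\mathcal M}\,\Big(\bigotimes_a\omega_{n_a}\chi_{n_a}\Big)f(y)+\tilde O(c^{-3}),\qquad y=Y-s. \tag{S16}
$$

Equation (S16) also holds for $f=W_1\phi$. To see this, freeze the signs in $W_1$ at the values $\sigma_{ab}$. The result is a Schwartz function that agrees with $f$ at $y$. The difference is a sum of terms supported in the half-spaces $\sigma_{ab}(y_a-y_b)\le0$, whereas $\sigma_{ab}(Y_a-Y_b)>\ell$. In each such term, shift the contours of $p_a$ and $p_b$ by $i\sigma_{ab}c/16$ and $-i\sigma_{ab}c/16$. The phase factor stays analytic and bounded, so the term is at most a power of $c$ times $e^{-c\ell/16}$.

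It follows that $R'\phi$ has the form (S16), with $f(y)$ replaced by $\phi(y)$ times

$$
V(x)-V_0(y)-\frac{W_1(y)}c=\frac12\sum_av''(y_a)\Big[n_as_a^2+\sum_{j\in a}(x_j-Y_a)^2\Big]+O(\ell^3). \tag{S17}
$$

The remainder again has a polynomial weight, which $\phi$ absorbs.

In the scalar product with $U\phi'$, extend the integration to all internal coordinates and to the whole ordering sector of $y$. This adds exponentially small tails and layers of width $O(\ell)$. The resulting error is $\tilde O(c^{-3})$.

*Cluster size.* Under $|\chi_n|^2$, the gaps $t_r=x_{r+1}-x_r$ are independent exponential variables with rates $cr(n-r)$. Moreover,

$$
\sum_j(x_j-Y)^2=\frac1n\sum_{r,r'}\min(r,r')\,[n-\max(r,r')]\,t_rt_{r'} .
$$

Its mean is $2\Sigma_n/(nc^2)$, where

$$
\Sigma_n=\sum_{1\le r\le r'<n}\frac1{(n-r)r'}.
$$

Equivalently, $\Sigma_n$ is the sum of $1/(kl)$ over $k,l<n$ with $k+l\ge n$. Hence

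$$
\Sigma_{n+1}-\Sigma_n=\frac1{n^2}+\frac2n\sum_{k<n}\frac1k-\sum_{k<n}\frac1{k(n-k)}=\frac1{n^2}.
$$

The mean is therefore $2\beta_n/c^2$, and Eq. (S17) averages to $W_2/c^2$. We obtain

$$
\langle U\phi',R'\phi\rangle=c^{-2}\langle\phi',W_2\phi\rangle+\tilde O(c^{-3}).
$$

Together with $U^\dagger U=1$, this proves the second line of Eq. (12).

## S.4. Spectrum of the trapped system

Put $\tilde H=H+Bc^2$. Both $H$ and $h_0$ have discrete spectra, and the eigenfunctions of $h_0$ are Schwartz functions. Since $|W_1|+|W_2|\le C(1+V_0)$, the operator $h$ is self-adjoint for large $c$ and is an analytic form perturbation of $h_0$.

*Counting the levels.* Let $\Psi_c$ be normalized eigenfunctions of $\tilde H$ whose eigenvalues $E_c$ converge along a sequence $c\to\infty$. Set $\phi_c=U^\dagger\Psi_c$.

Equation (9) and $V\ge0$ imply $\|\Psi_c-U\phi_c\|=O(1/c)$. They also bound $\langle\phi_c,T\phi_c\rangle$ and $\langle\Psi_c,V\Psi_c\rangle$. Thus the weights of $\hat\phi_c$ at $|p|>\Lambda$ and of $\Psi_c$ at $|x|>\Lambda$ are uniformly small for large $\Lambda$.

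On $|x|\le\Lambda$, the $L^2$ norms of $\Psi_u$ and $\nabla_p\Psi_u$ are bounded uniformly in $c$ and $u$. Indeed, separated clusters contribute $O(1)$ by Eq. (7), and all other configurations contribute $o(1)$ by Sec. S.3. The Fourier transforms of $U^\dagger(1_{|x|\le\Lambda}\Psi_c)$ are therefore uniformly bounded and equicontinuous. By the Arzelà–Ascoli theorem and the two tail bounds, a subsequence of $\phi_c$ converges in norm.

For every eigenfunction $\phi'$ of $h_0$, with eigenvalue $e'$, Eqs. (10) and (12) give

$$
(E_c-e')\langle\phi',\phi_c\rangle=\langle R\phi',\Psi_c\rangle\to0.
$$

The limit of $\phi_c$ is thus a normalized eigenfunction of $h_0$ with eigenvalue $\lim E_c$. Orthonormal families have orthonormal limits. Hence levels of $\tilde H$ accumulate only at levels of $h_0$, with at most the same multiplicity.

Conversely, let $\mathcal E$ be the eigenspace of $h_0$ at a level $e$. On $U\mathcal E$ we have $\|\tilde H-e\|=O(1/c)$. At least $\dim\mathcal E$ levels of $\tilde H$ therefore lie within $O(1/c)$ of $e$. The multiplicities agree.

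*Second order.* Let $\Pi$ project onto $\mathcal E^\perp$, and let $Q$ project onto $(U\mathcal E)^\perp$. The blocks of $\tilde H$ that connect $U\mathcal E$ to its complement are $O(1/c)$. By the count above, $Q\tilde HQ$, restricted to the range of $Q$, has no spectrum in a fixed neighborhood of $e$.

The levels near $e$ are then determined by the Feshbach matrix on $\mathcal E$,

$$
\langle\phi',F(E)\phi\rangle=e\langle\phi',\phi\rangle+\langle U\phi',R\phi\rangle-\langle QR\phi',(Q\tilde HQ-E)^{-1}QR\phi\rangle .
$$

Since $F(E)$ is nonincreasing in $E$, the $k$th of these levels is the unique $E$ that equals the $k$th eigenvalue of $F(E)$.

For $\phi\in\mathcal E$, put $\psi=(h_0-e)^{-1}\Pi W_1\phi$. The source decays rapidly and $V_0\to\infty$, so $\psi$ is square integrable with every polynomial weight. In particular, $\psi\in\mathcal B_{-L}$. Now use

$$
\psi=(T+1)^{-1}[\Pi W_1\phi+(1+e-V_0)\psi].
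$$

Each iteration improves $\mathcal B_s$ to $\mathcal B_{\min(s,0)+2}$. Hence $\psi\in\mathcal B_2$, and Eq. (S15) applies to it.

For $E=e+O(1/c)$, it follows that

$$
(Q\tilde HQ-E)U\psi=U\Pi W_1\phi+\tilde O(c^{-1}).
$$

Equation (12) gives $QR\phi=c^{-1}U\Pi W_1\phi+\tilde O(c^{-2})$. Combining the two,

$$
(Q\tilde HQ-E)^{-1}QR\phi=c^{-1}U\psi+\tilde O(c^{-2}).
$$

As a matrix on $\mathcal E$, we therefore have

$$
F(E)=e+\frac{W_1}c+\frac{W_2-W_1(h_0-e)^{-1}\Pi W_1}{c^2}+\tilde O(c^{-3}). \tag{S18}
$$

The same reduction applied to $h$ gives the same matrix, up to $O(c^{-3})$. Ordered eigenvalues of two Hermitian matrices differ by at most the norm of their difference. This proves Eq. (5).

If $e$ is nondegenerate, the eigenfunction of $H$ is $U(\phi-\psi/c)+\tilde O(c^{-2})$, and that of $h$ is $\phi-\psi/c+O(c^{-2})$. This proves the statement about wave functions. ∎

## S.5. Perturbation theory in a harmonic trap

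*Clusters of different sizes.* For $v=x^2/2$,

$$
W_2=\sum_a\Big[\beta_{n_a}+\frac{(\partial_aW_1)^2}{2n_a}\Big].
$$

In the ground state, the imaginary-time coordinates $y_a(t)$ are independent Gaussian processes with covariance $e^{-|t|}/(2n_a)$. Averaging $W_1$ gives $e_1$ in Eq. (14). At second order,

$$
e_2=\langle W_2\rangle-\int_0^\infty dt\,\mathrm{Cov}[W_1(0),W_1(t)].
$$

For standard Gaussian variables $X$ and $X'$ with correlation $r$,

$$
\langle\mathrm{sgn}X\,\mathrm{sgn}X'\rangle=\frac2\pi\arcsin r,\qquad
\mathrm{Cov}(|X|,|X'|)=\frac2\pi\big(\sqrt{1-r^2}-1+r\arcsin r\big).
$$

Let $\rho$ be the equal-time correlation between the relative coordinates of the pairs $I$ and $I'$. Then $q=\sqrt{1-\rho^2}$ is the number $q_{II'}$ of the main text.

In units of $b_Ib_{I'}/\pi$, these pairs contribute $\rho\arcsin\rho$ to $\langle W_2\rangle$. Their contribution to the time integral is

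$$
\int_0^{|\rho|}\frac{dr}r\big(\sqrt{1-r^2}-1+r\arcsin r\big)=\rho\arcsin\rho-2(1-q)-\ln\frac{1+q}2 .
$$

The arcsine cancels in the difference, which gives $e_2$ in Eq. (14).

*Fermi gas with an impurity.* Here

$$
e_1(M)=2\sum_{j=0}^{M-1}\langle|y-z|\rangle_j,
$$

where the atom at $z$ occupies the $j$th oscillator level. The dimer coordinate $y$ is Gaussian with variance $1/4$.

By Mehler's formula, the atomic densities summed with weights $t^j$ equal $(1-t)^{-1}$ times a normalized Gaussian of variance $(1+t)/[2(1-t)]$. Therefore

$$
\sum_jt^j\langle|y-z|\rangle_j=\frac1{1-t}\sqrt{\frac{3+t}{2\pi(1-t)}} .
$$

Multiplication by $2/(1-t)$ gives Eq. (15).
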